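\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\npar}{\medskip\par\noindent\refstepcounter{theorem}\textbf{\thetheorem.}\ }
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Indinf}{\mathrm{Indinf}}
\newcommand{\Defres}{\mathrm{Defres}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathsf{Fun}_R}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}_{p,R}}
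\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\At}{[\mathcal{A}t_p]}
\newcommand{\El}{R\mathcal{E}l_p}
\newcommand{\normal}{\trianglelefteq}

\title{\bf A product of idempotents,\\ and Bouc's decomposition of $p$-biset functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a prime which is invertible in a commutative ring $R$. A theorem of S.~Bouc splits the category of $p$-biset functors over $R$ into factors indexed by atoric $p$-groups $L$, and identifies each factor with the category of $L$-enriched biset functors on elementary abelian $p$-groups. We give a short proof of this theorem. It uses one idempotent for each $p$-group, defined as a product of commuting factors $1-\frac1p\Ind\,\Res$ and $1-\Inf\,\Def$. It needs no M\"obius function, no minimal section and no computation of an inverse limit.
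\end{abstract}

\section{Introduction}

Fix a prime $p$ and a non-zero commutative unital ring $R$. A finite $p$-group is {\em atoric} if it has no direct factor of order $p$. Every finite $p$-group $P$ is the direct product of an elementary abelian group and an atoric group $P^@$. When $p\in R^\times$, the main theorem of \cite{Bo16} attaches to each atoric group $L$ an idempotent $b_L$ in the center of the biset category $R\CC_p$ of $p$-groups. These idempotents decompose the category $\CF$ of $p$-biset functors as
$$\CF\;\simeq\;\prod_{L}\Fun(R\CC_p^{\sharp L})\;\simeq\;\prod_{L}\Fun(\El[L])\;.$$
Here $\Fun(\CA)$ is the category of $R$-linear functors from $\CA$ to $R$-modules. The category $R\CC_p^{\sharp L}$ consists of the groups $P$ with $P^@\cong L$, modulo morphisms which factor through groups not having $L$ as a subquotient, and $\El[L]$ is its description by $L$-enriched bisets.

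The proof in \cite{Bo16} has three stages. It first studies a truncation of the double Burnside algebra. It then constructs orthogonal idempotents $\epsilon_{T,S}^G$ indexed by minimal sections, and adds these up to obtain $b_L$. Finally it identifies the factors, by inverting a map to an inverse limit through a long computation with two M\"obius functions. O.~Co\c{s}kun and R.~Muslumov (\cite{CM}) adapt the first two stages to split the category of fibered $p$-biset functors, and the $b_L$ reappear in the work of S.~Bouc and N.~Romero (\cite{BR}). We know of no earlier proof by a different route.

We replace all three stages by the properties of the element
$$\psi_P=\prod_{H}\Big(1-\frac1p\,\Ind_H^P\Res_H^P\Big)\prod_{N}\Big(1-\Inf_{P/N}^P\Def_{P/N}^P\Big)\;.$$
In this product, $H$ runs through the maximal subgroups of $P$ which contain all the minimal normal subgroups, and $N$ through the minimal normal subgroups which lie in all the maximal subgroups. The factors commute, so $\psi_P$ is killed by each $\Res_H^P$ and each $\Def_{P/N}^P$. These are exactly the elementary steps which make $P^@$ smaller. The existence of $b_L$ and the description of the factors follow formally, and $\psi_P$ turns out to be the value of $b_{P^@}$ at~$P$.

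Several ideas are borrowed. The element $\psi_P$ is a variant of Bouc's idempotent $\varphi_1^P$, and the use of such an idempotent to separate the groups $P^@$ comes from Theorem~7.2 of \cite{Bo16}. The difference is that $\varphi_1^P$ is killed by {\em all} proper restrictions, so that it is in general too small to cut out $R\CC_p^{\sharp L}$. The facts on atoric groups that we prove in Section~3 are contained in Section~6 of \cite{Bo16}. The overall plan is to find an identity element for an ideal of ``singular'' morphisms, and then to apply Morita theory. This is how N.~Kuhn (\cite{Ku}) splits the generic representations of a finite field, starting from a theorem of L.~G.~Kov\'acs (\cite{Ko}). Products of commuting idempotents are also a familiar device in theorems of Dold--Kan type. No result of these papers is used in our proofs.

Section~2 collects the standard facts on bisets that we need, and Section~3 the group theory. Section~4 introduces $\psi_P$. Bouc's theorem is proved in Sections~5 and~6, which recover Theorems~7.4, 7.9, 7.15 and~8.9 and Corollary~7.5 of \cite{Bo16}. Section~7 is a complement, on which the proof does not depend. It recovers the idempotents $\epsilon_{T,S}^G$ for an arbitrary finite group, and checks that our $b_L$ are the same elements as Bouc's.

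\section{Review of bisets}

\npar A {\em section} of a finite group $G$ is a pair $(T,S)$ with $S\normal T\leq G$. We write $K\sqsubseteq G$ if $K\cong T/S$ for some section, and $K\sqsubset G$ if in addition $K\not\cong G$.

For finite groups $G$ and $K$, let $RB(K,G)$ be the Grothendieck group of finite $(K,G)$-bisets, with coefficients in $R$. It is free on the classes $[M]$ of the bisets $(K\times G)/M$, for $M\leq K\times G$ up to conjugation. Its elements are the morphisms from $G$ to $K$ in the {\em biset category}, where composition is induced by the product of bisets. Taking opposite bisets is an anti-automorphism of this category. It fixes the objects, and exchanges $\Ind$ with $\Res$, and $\Inf$ with $\Def$. For a section $(T,S)$ of $G$, we set $\Indinf_{T/S}^G=\Ind_T^G\Inf_{T/S}^T$ and $\Defres_{T/S}^G=\Def_{T/S}^T\Res_T^G$.

We denote by $R\CC_p$ the full subcategory of finite $p$-groups, and we set $\CF=\Fun(R\CC_p)$.

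\npar We use the following three facts (\cite{Bo10}, Lemmas 2.3.26, 2.3.24 and 2.3.22). First, by Goursat's lemma a subgroup $M\leq K\times G$ is given by a section $(V,U)$ of $K$, a section $(T,S)$ of $G$ and an isomorphism $f:T/S\to V/U$, where $V=p_1(M)$ and $T=p_2(M)$ are the projections of $M$. Then
\begin{equation}\label{factor}
[M]=\Indinf_{V/U}^K\,\Iso(f)\,\Defres_{T/S}^G\;.
\end{equation}
We set $q(M)=T/S$. Next, for $M\leq K\times X$ and $M'\leq X\times G$, let $M*M'$ be the composite of the relations $M$ and $M'$. The Mackey formula is
\begin{equation}\label{mackey}
[M][M']=\sum_{x\in p_2(M)\backslash X/p_1(M')}[M*{}^{(x,1)}M']\;.
\end{equation}
Finally
\begin{equation}\label{qsub}
q(M*M')\sqsubseteq q(M)\sqsubseteq X\;.
\end{equation}

\begin{lemma}\label{rules}
For $H\leq G$ and $N\normal G$, set $i_H^G=\Ind_H^G\Res_H^G$ and $j_N^G=\Inf_{G/N}^G\Def_{G/N}^G$.
\begin{enumerate}
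\item If $HH'=G$, then $i_H^Gi_{H'}^G=i_{H\cap H'}^G$.
\item If $N,N'\normal G$, then $j_N^Gj_{N'}^G=j_{NN'}^G$.
\item If $N\leq H$, then $i_H^Gj_N^G=j_N^Gi_H^G=\Indinf_{H/N}^G\Defres_{H/N}^G$.
\item $\Def_{G/N}^G\,j_N^G=\Def_{G/N}^G$. If $H\normal G$, then $\Res_H^G\,i_H^G=|G:H|\,\Res_H^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{factor}), the elements $i_H^G$ and $j_N^G$ are the classes of the relations ``equality on $H$'' and ``congruence modulo $N$ on $G$''. In Assertions 1 to 3, the sum (\ref{mackey}) has a single term, so we only have to compose these relations. In Assertion~3, both composites are ``congruence modulo $N$ on $H$''.

For Assertion 4, we have $\Def_{G/N}^G\Inf_{G/N}^G=1$. If $H\normal G$, the $(H,G)$-biset $G\times_HG$ is the disjoint union of the bisets $gH\times_HG$, for $gH\in G/H$, and multiplication maps each of them isomorphically onto $G$.
\end{proof}

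\section{The atoric part of a $p$-group}

All $p$-groups are finite. By the Krull--Remak--Schmidt theorem, the indecomposable direct factors of a finite group are unique up to isomorphism and order. So a $p$-group $P$ can be written $P=E\times P^@$, where $E$ is elementary abelian, and $P^@$ is atoric and unique up to isomorphism. Let $\At$ be a set of representatives of the isomorphism classes of atoric $p$-groups.

\begin{notation}
For a $p$-group $P$, let $\Phi(P)$ be its Frattini subgroup, and $\Omega_1Z(P)$ its largest central elementary abelian subgroup.
\begin{itemize}
\item $\CH(P)$ is the set of subgroups of index $p$ in $P$ containing $\Omega_1Z(P)$.
\item $\CN(P)$ is the set of normal subgroups of $P$ of order $p$ contained in $\Phi(P)$.
\end{itemize}
\end{notation}

\begin{lemma}\label{groups}
Let $P$ be a $p$-group.
\begin{enumerate}
\item If $H\in\CH(P)$, then $H^@\sqsubset P^@$. If $N\in\CN(P)$, then $(P/N)^@\sqsubset P^@$.
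\item If $Q\sqsubseteq P$, then $Q^@\sqsubseteq P^@$. In particular, an atoric group is a subquotient of $P$ if and only if it is a subquotient of $P^@$.
\item Let $(T,S)$ be a section of $P$. If $T$ lies in no member of $\CH(P)$, and $S$ contains no member of $\CN(P)$, then $(T/S)^@\cong P^@$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $P=E\times P^@$. Since $E\leq\Omega_1Z(P)\leq H$, we have $H=E\times(H\cap P^@)$. Since $N\leq\Phi(P)\leq P^@$, we have $P/N\cong E\times(P^@/N)$. In both cases the second factor is a proper subquotient of $P^@$.

(2) By induction, we may assume that $Q$ is a subgroup $H$ of index $p$, or the quotient by a normal subgroup $N$ of order $p$. If (1) does not apply, then the given $H$ or $N$ is part of a pair $(H,N)$ of such subgroups with $N\nleq H$. Then $P=N\times H\cong N\times Q$, so $Q^@\cong P^@$.

(3) The assumption on $T$ means that $T\,\Omega_1Z(P)=P$. So $P=E\times T$, where $E$ is a complement of $T\cap\Omega_1Z(P)$ in $\Omega_1Z(P)$. In particular $S\normal P$. Every non-trivial normal subgroup of $P$ contains a normal subgroup of $P$ of order $p$, so the assumption on $S$ gives $S\cap\Phi(P)=1$. Thus $S$ embeds in the elementary abelian group $P/\Phi(P)$. If $K/\Phi(P)$ is a complement of its image, then $P=S\times K$. Hence $P\cong S\times P/S\cong S\times E\times T/S$, and $S\times E$ is elementary abelian.
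\end{proof}

\section{An idempotent in $RB(P,P)$, when $p\in R^\times$}

In this section and the next, $p$ is invertible in $R$.

\begin{notation}
For a $p$-group $P$, set
$$\psi_P=\prod_{H\in\CH(P)}\Big(1-\frac1p\,i_H^P\Big)\prod_{N\in\CN(P)}\big(1-j_N^P\big)\in RB(P,P)\;.$$
\end{notation}

Each $H\in\CH(P)$ is normal in $P$ and contains each $N\in\CN(P)$, and two distinct members of $\CH(P)$ have product $P$. So by Lemma~\ref{rules}, the factors of $\psi_P$ are commuting idempotents. Each factor is its own opposite, hence so is $\psi_P$. Moving the relevant factor to the left and using Assertion~4 of Lemma~\ref{rules}, we get
\begin{equation}\label{kill}
\Res_H^P\,\psi_P=0\ \hbox{ for } H\in\CH(P)\;,\qquad \Def_{P/N}^P\,\psi_P=0\ \hbox{ for } N\in\CN(P)\;.
\end{equation}

\begin{proposition}\label{psi}
Let $P$ and $Q$ be $p$-groups.
\begin{enumerate}
\item $1-\psi_P$ is a sum of morphisms factoring through $p$-groups $X$ with $X^@\sqsubset P^@$.
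\item If $P^@\not\sqsubseteq Q$, then $RB(Q,P)\,\psi_P=0$ and $\psi_P\,RB(P,Q)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Expand the product. Each term other than $1$ factors through some $H\in\CH(P)$, or through $P/N$ for some $N\in\CN(P)$. Now apply Assertion~1 of Lemma~\ref{groups}.

(2) By (\ref{factor}), a basis element of $RB(Q,P)$ is a left multiple of $\Defres_{T/S}^P$, for a section with $T/S\sqsubseteq Q$. Then $(T/S)^@\not\cong P^@$. By Assertion~3 of Lemma~\ref{groups}, either $T\leq H$ for some $H\in\CH(P)$, or $S\geq N$ for some $N\in\CN(P)$. Accordingly $\Defres_{T/S}^P$ is a left multiple of $\Res_H^P$ or of $\Def_{P/N}^P$, and the first equality follows from (\ref{kill}). The second one is its opposite.
\end{proof}

\section{Splitting the category of $p$-biset functors}

\begin{definition}[\cite{Bo16}, Section 7]\label{sharp}
Let $L$ be an atoric $p$-group.
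\begin{itemize}
\item $I_L$ is the ideal of $R\CC_p$ spanned by the morphisms factoring through $p$-groups $X$ with $L\not\sqsubseteq X$.
\item $R\CC_p^L$ is the full subcategory of $R\CC_p$ on the groups $P$ with $P^@\sqsubseteq L$.
\item $R\CC_p^{\sharp L}$ is the full subcategory of $R\CC_p/I_L$ on the groups $P$ with $P^@\cong L$.
\end{itemize}
\end{definition}

By (\ref{factor}), (\ref{mackey}) and (\ref{qsub}), over any ring $R$,
\begin{equation}\label{basis}
I_L(Q,P)\hbox{ is spanned by the basis elements $[M]$ with }L\not\sqsubseteq q(M)\;.
\end{equation}
The objects $P$ of $R\CC_p^L$ with $P^@\sqsubset L$ become zero modulo $I_L$. So extension by zero makes $\Fun(R\CC_p^{\sharp L})$ a full subcategory of $\Fun(R\CC_p^L)$.

\begin{theorem}\label{center}
There are elements $b_L^P\in RB(P,P)$, for $L\in\At$ and all $p$-groups $P$, with the following properties.
\begin{enumerate}
\item For each $P$, the $b_L^P$ are orthogonal idempotents, almost all zero, with sum $1$. Moreover $b_L^Qa=ab_L^P$ for every $a\in RB(Q,P)$, so the family $b_L=(b_L^P)_P$ lies in the center of $R\CC_p$.
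\item If $P^@\cong L$, then $b_L^P=\psi_P$, and for every $Q$ the kernel of the map $a\mapsto ab_L^P$ on $RB(Q,P)$ is $I_L(Q,P)$.
\item $b_L^P\neq0$ if and only if $L\sqsubseteq P^@$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $J_L$ be the two-sided ideal of $R\CC_p$ generated by the $\psi_X$ with $X^@\cong L$. If $\psi_Y\,RB(Y,X)\,\psi_X\neq0$, then $X^@$ and $Y^@$ are subquotients of each other, by Proposition~\ref{psi} and Lemma~\ref{groups}, so they are isomorphic. Therefore
$$J_KJ_L=0\quad\hbox{for distinct } K,L\in\At\;.$$
The ideal $\sum_LJ_L$ contains the identity of every $P$. Indeed it contains $\psi_P$, and it contains $1-\psi_P$ by Proposition~\ref{psi} and induction on $|P^@|$. So we can write this identity as a finite sum
$$1=\sum_Lb_L^P\;,\qquad b_L^P\in J_L(P,P)\;.$$
Multiplication by $b_L$, on either side, is zero on $J_K$ for $K\neq L$, hence it is the identity on $J_L$. Thus $RB(Q,P)=\bigoplus_LJ_L(Q,P)$, and both $b_L^Qa$ and $ab_L^P$ are equal to the component of $a$ in $J_L(Q,P)$. This proves (1).

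(2) If $L\not\sqsubseteq X$, then $J_L(X,X)=0$ by Proposition~\ref{psi}, so $b_L^X=0$. As $b_L$ is central, it annihilates $I_L$. Now let $P^@\cong L$. Then $\psi_P\in J_L$, and $1-\psi_P\in I_L$ by Proposition~\ref{psi} and Lemma~\ref{groups}. Hence $b_L^P=b_L^P\psi_P=\psi_P$. Finally, if $ab_L^P=0$, then $a=a(1-\psi_P)\in I_L$.

(3) We have just seen that $b_L^P=0$ unless $L\sqsubseteq P$, that is, unless $L\sqsubseteq P^@$. Conversely, let $(T,S)$ be a section of $P$ with $T/S\cong L$. The basis element $a=\Indinf_{T/S}^P$ is not in $I_L$, by (\ref{basis}). So $b_L^Pa=ab_L^{T/S}\neq0$ by Assertion~2.
\end{proof}

For an idempotent $c$ of the center of $R\CC_p$ and $F\in\CF$, let $cF$ be the subfunctor $P\mapsto c^PF(P)$ of $F$. Let $c\CF$ be the full subcategory of functors with $cF=F$. By Theorem~\ref{center}, every $F$ is the direct sum of the $b_LF$, and every morphism of functors preserves these summands. Hence:

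\begin{corollary}\label{product}
The functor $F\mapsto(b_LF)_L$ is an equivalence from $\CF$ to $\prod_{L\in\At}b_L\CF$, with quasi-inverse the direct sum.
\end{corollary}

To identify the factors, we use a standard form of Morita equivalence.

\begin{lemma}\label{morita}
Let $\CD$ be a full subcategory of an essentially small $R$-linear category $\CA$. Assume that each identity morphism of $\CA$ is a sum of morphisms factoring through objects of $\CD$. Then restriction is an equivalence $\Fun(\CA)\to\Fun(\CD)$.
\end{lemma}

\begin{proof}
For $G\in\Fun(\CD)$, define $\widehat G\in\Fun(\CA)$ by
$$\widehat G(A)=\Hom_{\Fun(\CD)}\big(\Hom_\CA(A,-)|_\CD,\,G\big)\;.$$
Yoneda's lemma gives a natural isomorphism $\widehat G|_\CD\cong G$. For $F\in\Fun(\CA)$, it also shows that the natural map $F\to\widehat{F|_\CD}$, sending $x$ to $(a\mapsto F(a)x)$, is bijective at the objects of $\CD$. So the kernel and cokernel of this map vanish on $\CD$. By assumption they send every identity morphism to $0$, so they are zero.
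\end{proof}

\begin{theorem}\label{equivalence}
Let $L\in\At$, and let $b_L^+$ be the sum of the $b_K$, for $K\in\At$ with $K\sqsubseteq L$. The restriction functor $\CO_L:\CF\to\Fun(R\CC_p^L)$ and its right adjoint $\CR_L$ induce quasi-inverse equivalences
\begin{enumerate}
\item between $b_L^+\CF$ and $\Fun(R\CC_p^L)$,
\item between $b_L\CF$ and $\Fun(R\CC_p^{\sharp L})$.
\end{enumerate}
\end{theorem}

\begin{proof}
For an idempotent $c$ of the center of $R\CC_p$, let $\CA_c$ be the quotient of $R\CC_p$ by the ideal of morphisms annihilated by $c$. Then $c\CF=\Fun(\CA_c)$, and the identity of $P$ in $\CA_c$ is the image of $c^P$. Recall that $b_K^P$ lies in $J_K$, so it is a sum of morphisms factoring through groups $X$ with $X^@\cong K$.

(1) Lemma~\ref{morita} therefore applies to $\CA_{b_L^+}$ and its full subcategory on the groups $X$ with $X^@\sqsubseteq L$. On these groups $b_L^+$ is the identity, by Assertion~3 of Theorem~\ref{center}, so this subcategory is $R\CC_p^L$. Thus $\CO_L$ is the projection of $\CF$ onto its direct factor $b_L^+\CF$, followed by an equivalence. Its adjoint, on either side, is then a quasi-inverse of this equivalence, followed by the inclusion of the factor.

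(2) Lemma~\ref{morita} also applies to $\CA_{b_L}$ and its full subcategory on the groups $X$ with $X^@\cong L$. This subcategory is $R\CC_p^{\sharp L}$, by Assertion~2 of Theorem~\ref{center}. The functors in $b_L\CF$ vanish at $X$ when $X^@\sqsubset L$, since $b_L^X=0$. So the resulting equivalence is the restriction of the one in (1).
\end{proof}

By uniqueness of adjoints, $\CR_L$ is the functor described by an inverse limit in Section~7 of \cite{Bo16}.

\begin{remark}
An indecomposable functor $F$ lies in a single factor $b_L\CF$, and Bouc calls $L$ its {\em vertex}. Suppose that $F(Q)\neq0$ and that $F$ vanishes on the proper subquotients of $Q$. Then $\psi_Q=b_{Q^@}^Q$ acts as the identity on $F(Q)$, so $L\cong Q^@$. This is Theorem~9.4 of \cite{Bo16}.
\end{remark}

\section{Application to $L$-enriched bisets}

\begin{definition}[\cite{Bo16}, Section 8]
Let $L$ be an atoric $p$-group. The category $\El[L]$ has the elementary abelian $p$-groups as objects. Its module $RB[L](E',E)$ of morphisms from $E$ to $E'$ is the submodule of $RB(E'\times L,E\times L)$ spanned by the transitive {\em $L$-enriched} bisets, that is, by the $[M]$ with $L\sqsubseteq q(M)$. To compose two of these, one takes their product as bisets, and deletes the orbits which are not $L$-enriched.
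\end{definition}

\begin{theorem}\label{enriched}
\leavevmode
\begin{enumerate}
\item For any $R$ and any $L\in\At$, the categories $\El[L]$ and $R\CC_p^{\sharp L}$ are equivalent.
\item If $p\in R^\times$, then
$$\CF\;\simeq\prod_{L\in\At}\Fun(R\CC_p^{\sharp L})\;\simeq\prod_{L\in\At}\Fun(\El[L])\;.$$
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{basis}), the module $RB[L](E',E)$ is a complement of $I_L(E'\times L,E\times L)$ in $RB(E'\times L,E\times L)$, and deletion of orbits is the projection onto this complement. So $E\mapsto E\times L$ is a fully faithful $R$-linear functor $\El[L]\to R\CC_p^{\sharp L}$. It is essentially surjective by the definition of $P^@$. Assertion~2 now follows from Corollary~\ref{product} and Theorem~\ref{equivalence}.
\end{proof}

\section{Comparison with the idempotents of minimal sections}

The proof of the decomposition theorem is complete. We now relate it to Theorems~4.7 and~5.4 of \cite{Bo16}. The argument for Assertions 1 and 2 below is a condensed form of Bouc's, carried out in $T$ rather than in $T/S$.

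\npar Let $T$ be a finite group with $|T|\in R^\times$. Let $\mu$ and $\mu_{\normal T}$ be the M\"obius functions of its posets of subgroups and of normal subgroups. For $S\normal T$ with $S\leq\Phi(T)$, set
$$e_T=\frac1{|T|}\sum_{X\leq T}|X|\,\mu(X,T)\,i_X^T\;,\qquad f_S^T=\sum_{\substack{M\normal T\\S\leq M\leq\Phi(T)}}\mu_{\normal T}(S,M)\,j_M^T\;.$$
We need three classical facts.
\begin{itemize}
\item The element $e_T$ is an idempotent, and $\Res_H^T\,e_T=0$ and $e_T\,\Ind_H^T=0$ for $H<T$. It is the image of the Gluck--Yoshida idempotent $e_T^T$ of the Burnside algebra (\cite{Bo10}, Section~2.5 and Theorem~5.2.4).
\item $\mu(X,T)=0$ unless $X\geq\Phi(T)$ (\cite{Ha}, Theorem 2.3).
\item Since $j_M^Tj_{M'}^T=j_{MM'}^T$, the $f_S^T$ are orthogonal idempotents, and $j_N^T=\sum_{S\geq N}f_S^T$ for $N\normal T$ with $N\leq\Phi(T)$. This is the structure of the M\"obius algebra of a lattice (\cite{St}, Section 3.9). In particular $\sum_Sf_S^T=1$.
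\end{itemize}
By the second fact and Lemma~\ref{rules}, the elements $e_T$ and $f_S^T$ commute. So the elements $\varphi_S^T=e_Tf_S^T$ are orthogonal idempotents with sum $e_T$. Moreover
\begin{equation}\label{inflate}
\varphi_S^T=\Inf_{T/S}^T\,\varphi_1^{T/S}\,\Def_{T/S}^T\;.
\end{equation}
Indeed $\Phi(T/S)=\Phi(T)/S$, so the two sides agree term by term when expanded by Assertion~3 of Lemma~\ref{rules}.

\begin{notation}[\cite{Bo16}, Section 4]
Let $G$ be a finite group with $|G|\in R^\times$. A section $(T,S)$ of $G$ is {\em minimal} if $S\leq\Phi(T)$. In this case set $W_{T,S}=\big(N_G(T)\cap N_G(S)\big)/T$, and
$$\epsilon_{T,S}^G=\frac1{|W_{T,S}|}\,\Ind_T^G\,\varphi_S^T\,\Res_T^G=\frac1{|W_{T,S}|}\,\Indinf_{T/S}^G\,\varphi_1^{T/S}\,\Defres_{T/S}^G\;.$$
\end{notation}

\begin{theorem}
Let $|G|\in R^\times$, and let $(T,S)$ run through the minimal sections of $G$ up to conjugation.
\begin{enumerate}
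\item The $\epsilon_{T,S}^G$ are orthogonal idempotents with sum $1$.
\item For any biset functor $F$ over $R$,
$$F(G)\cong\bigoplus_{(T,S)}\big(\varphi_1^{T/S}F(T/S)\big)^{W_{T,S}}\;.$$
\item If $p\in R^\times$ and $G$ is a $p$-group, then $b_L^G$ is the sum of the $\epsilon_{T,S}^G$ with $(T/S)^@\cong L$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $c_g$ denote transport by conjugation by $g$. In the Mackey formula for $e_{T'}\Res_{T'}^G\Ind_T^Ge_T$, only the terms with ${}^gT=T'$ survive. Since $c_g\varphi_S^T=\varphi_{{}^gS}^{{}^gT}c_g$, it follows that
\begin{equation}\label{orth}
\varphi_{S'}^{T'}\,\Res_{T'}^G\Ind_T^G\,\varphi_S^T=\sum_{\substack{gT\in G/T\\({}^gT,{}^gS)=(T',S')}}c_g\,\varphi_S^T\;.
\end{equation}
So the $\epsilon_{T,S}^G$ are orthogonal. The class of $(T,S)$ has $|G:T|/|W_{T,S}|$ elements, so their sum is
$$\sum_{T\leq G}\frac{|T|}{|G|}\,\Ind_T^G\,e_T\,\Res_T^G=\sum_{X\leq G}\frac{|X|}{|G|}\Big(\sum_{X\leq T\leq G}\mu(X,T)\Big)i_X^G=i_G^G=1\;.$$
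Orthogonal elements with sum $1$ are idempotents.

(2) Set $u=\Ind_T^G\varphi_S^T$ and $v=|W_{T,S}|^{-1}\varphi_S^T\Res_T^G$. Then $uv=\epsilon_{T,S}^G$, and by (\ref{orth}) the element $vu$ is a projector of $F(T)$ onto $(\varphi_S^TF(T))^{W_{T,S}}$. So this module is isomorphic to $\epsilon_{T,S}^GF(G)$. By (\ref{inflate}), inflation is a $W_{T,S}$-equivariant isomorphism from $\varphi_1^{T/S}F(T/S)$ to $\varphi_S^TF(T)$.

(3) For a $p$-group $Q$, we have $i_H^Q\varphi_1^Q=0$ for $H\in\CH(Q)$ and $j_N^Q\varphi_1^Q=0$ for $N\in\CN(Q)$, by the first and third facts above. Hence $\varphi_1^Q=\psi_Q\varphi_1^Q$, and $\epsilon_{T,S}^G$ lies in the ideal $J_L$ with $L\cong(T/S)^@$. As $b_L^G$ is the component of $1$ in $J_L(G,G)$, the assertion follows from (1).
\end{proof}

\end{document}
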